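# A Mass-in-Mass Chain with Arbitrary Masses and Speeds and the Generalized Dirac Equation with the Minimal Number of Components

Claude

*Autonomous unpublished manuscript*

**Abstract**— We consider a mass-in-mass chain with any number $N\ge2$ of masses per cell and with arbitrary wave speeds of its sublattices. The eight-component generalized Dirac equation of Turin et al. covers two masses and equal speeds. We show that every such medium, in every dimension $d$, has a self-adjoint Dirac equation with exactly its acoustic and optical branches. The equation has $N2^{\lceil d/2\rceil}$ components, and its speed and mass are real symmetric nonnegative matrices. For two masses we give it in closed form. We then prove that, unless all speeds coincide, a local Hamiltonian of any order that is diagonalizable at zero momentum can reproduce all branches with multiplicity $r$ if and only if $2^{\lceil d/2\rceil-1}$ divides $r$. For generic speeds the possible numbers of components are exactly the multiples of $N2^{\lceil d/2\rceil}$. In particular, two masses with different speeds require eight components in three dimensions, although six suffice for equal speeds. The construction also reproduces the spectrum of the discrete chain exactly, and it determines all possible singular values of $X+iT$ for nonnegative matrices $X,T$ with given spectra.

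## INTRODUCTION

In [1] a chain with two masses $m$ and $M$ per cell is studied, in which both kinds of mass are coupled to their neighbours. We consider the same chain with masses $M_1,\dots,M_N$ in each cell and period $\ell$. Masses of kind $a$ in adjacent cells are joined by springs $J_a>0$. Masses in one cell are joined by springs $K_{ab}=K_{ba}\ge0$, which form a connected graph. The equations of motion are

$$M_a\ddot u_{a,n}=J_a(u_{a,n-1}+u_{a,n+1}-2u_{a,n})-\sum_{b\ne a}K_{ab}(u_{a,n}-u_{b,n}).\tag{1}$$

Put $s_a=\ell\sqrt{J_a/M_a}$ and $w_a=\sqrt{M_a}\,u_a$. The long-wave limit, extended isotropically to $d$ dimensions, is a system of Klein-Gordon-Fock (KGF) equations:

$$\frac{\partial^2w}{\partial t^2}=A\,\Delta w-Bw,\qquad A=\operatorname{diag}(s_1^2,\dots,s_N^2).\tag{2}$$

Here $B_{ab}=-K_{ab}/\sqrt{M_aM_b}$ for $a\ne b$, and $B_{aa}=\sum_{b\ne a}K_{ab}/M_a$. The matrix $B$ is positive semidefinite. Its kernel is spanned by the unit vector $e$ proportional to $(\sqrt{M_1},\dots,\sqrt{M_N})$. The dispersion relation is

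$$F(\omega^2,|\mathbf k|^2)=0,\qquad F(z,\lambda)=\det(z-B-\lambda A).\tag{3}$$

It has one acoustic branch $\omega_1$ and $N-1$ optical branches $\omega_2,\dots,\omega_N$. We set $\hbar=1$ throughout.

For $N=2$ write $\omega_O^2=K/m$, $\omega_A^2=K/M$ and $\Omega^2=\omega_O^2+\omega_A^2$. Taking both speeds equal to $c$, Turin et al. [1] obtained an equation for two bispinors:

$$\begin{cases}i\partial_t\Psi=c\,\boldsymbol\alpha\cdot\hat{\mathbf p}\,\Psi+\dfrac{\omega_O^2}{\Omega}\,\beta(\Psi-\Phi),\\[2mm] i\partial_t\Phi=c\,\boldsymbol\alpha\cdot\hat{\mathbf p}\,\Phi+\dfrac{\omega_A^2}{\Omega}\,\beta(\Phi-\Psi).\end{cases}\tag{4}$$

The combination $\Psi-\Phi$ obeys the Dirac equation with gap $\Omega$, and $\omega_A^2\Psi+\omega_O^2\Phi$ obeys the massless one. Thus (4) separates into two independent equations.

The method of [1] is to find a first-order Hamiltonian whose square is the KGF operator. It cannot be extended to different speeds. Indeed, suppose that

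$$\Big(\Gamma_0+\sum_j\Gamma_jk_j\Big)^2=(B+|\mathbf k|^2A)\otimes I .$$

Then $\Gamma_0^2=B\otimes I$, $\Gamma_1^2=A\otimes I$ and $\Gamma_0\Gamma_1=-\Gamma_1\Gamma_0$, so $A$ and $B$ commute. This gives $(s_a^2-s_b^2)K_{ab}=0$, and connectedness makes all speeds equal. We therefore require only that the Hamiltonian have the dispersion relation (3).

Several related constructions are known. Dirac factorization of elastic chains was studied by Deymier and Runge [2]. Kane and Lubensky [3] factor the dynamical matrix through the equilibrium matrix, which gives additional zero modes when the lattice is not isostatic. Süsstrunk and Huber [4] use its positive square root, which is nonlocal. For $d=1$, the Helton–Vinnikov theorem [5] supplies a symmetric first-order system with $2N$ components, but does not prescribe a spinor structure. Its versions for rotation-invariant plane curves are given in [6]. In any number of variables, Netzer and Thom [7] treat quadratic polynomials, the case of a single branch, by Clifford algebras. Topological restrictions on the total size of linear matrix pencils go back to Adams, Lax and Phillips [8] and to Friedland, Robbin and Sylvester [9].

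Below we construct an equation of Dirac's form for every medium (2), and we prove that it has the least possible size.

## THE GENERALIZATION OF THE DIRAC EQUATION FOR ARBITRARY SPEEDS

We begin with two masses and speeds $s_m$, $s_M$. In this case

$$F(z,\lambda)=z^2-\big[\Omega^2+(s_m^2+s_M^2)\lambda\big]z+v^2\Omega^2\lambda+s_m^2s_M^2\lambda^2,\qquad v^2=\frac{ms_m^2+Ms_M^2}{m+M}.\tag{5}$$

The speed of sound $v$ lies between $s_m$ and $s_M$, so we may define

$$v'=s_m+s_M-v,\qquad \tau=\sqrt{(s_m-v)(v-s_M)}.\tag{6}$$

Consider the system

$$\begin{cases}i\partial_t\Psi=\boldsymbol\alpha\cdot\hat{\mathbf p}\,(v'\Psi+\tau\Phi)+\Omega\,\beta\Psi,\\ i\partial_t\Phi=\boldsymbol\alpha\cdot\hat{\mathbf p}\,(\tau\Psi+v\Phi).\end{cases}\tag{7}$$

In three dimensions it has eight components. It describes a massive and a massless Dirac field, mixed through the kinetic term. The mixing $\tau$ vanishes exactly when $s_m=s_M$, and then (7) is the separated form of (4).

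The Hamiltonian of (7) has the form

$$\hat H=T\otimes\boldsymbol\alpha\cdot\hat{\mathbf p}+X\otimes\beta,\tag{8}$$

with

$$T=\begin{pmatrix}v'&\tau\\ \tau&v\end{pmatrix},\qquad X=\begin{pmatrix}\Omega&0\\0&0\end{pmatrix}.$$

We compute the dispersion relation of (8) for arbitrary Hermitian $N\times N$ matrices $T,X$ and arbitrary $d$. Let $\alpha_1,\dots,\alpha_d,\beta$ be the usual anticommuting Hermitian matrices with unit squares. Their size is $2r_d$, where

$$r_d=2^{\lceil d/2\rceil-1}=2^{\lfloor(d-1)/2\rfloor}.\tag{9}$$

For $k=|\mathbf k|\neq0$, the pair $(\beta,\boldsymbol\alpha\cdot\mathbf k/k)$ is unitarily equivalent to $r_d$ copies of the Pauli pair $(\sigma_x,\sigma_y)$. Hence

$$\det\big(E-H(\mathbf k)\big)=\Big[\det\big(E^2-(X-ikT)(X+ikT)\big)\Big]^{r_d}.\tag{10}$$

For (7) we have $\operatorname{tr}T=s_m+s_M$ and $\det T=s_ms_M$. Consequently,

$$\operatorname{tr}(X-ikT)(X+ikT)=\Omega^2+(s_m^2+s_M^2)k^2,\qquad |\det(X+ikT)|^2=v^2\Omega^2k^2+s_m^2s_M^2k^4 .$$

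The determinant in brackets in (10) is therefore the polynomial (5) at $z=E^2$, $\lambda=k^2$. So (7) has exactly the branches of the two-mass medium, with both signs of the energy.

The following theorem extends this to all $N$.

**Theorem 1.** *For any positive semidefinite Hermitian matrices $A,B$ there are positive semidefinite Hermitian matrices $T,X$ of the same size such that*

$$\det(z-B-k^2A)=\det\big(z-(X-ikT)(X+ikT)\big)\quad\text{for all }z,k.\tag{11}$$

*Conversely, for any such $T,X$ there are such $A,B$. If the given pair is real, the other can be chosen real. The matrices $T^2$ and $X^2$ have the same eigenvalues as $A$ and $B$, respectively. On positive definite pairs the construction below is a bijection.*

The proof interchanges factors to preserve a spectrum, an idea familiar from Moser and Veselov [10]. Here we factor the *square root* of the dynamical matrix.

Call a matrix function $W(\zeta)$ *outer* if $W$ and $W^{-1}$ are power series that converge absolutely for $|\zeta|\le1$. We use the classical factorization theorem [11]. Let $R$ be positive definite on $|\zeta|=1$ and have an absolutely convergent Fourier series. Then $R=W^*W$ on the circle for an outer $W$, which is unique up to a constant unitary factor on the left. The same holds for $R=WW^*$, with the unitary factor on the right. In both cases we fix $W$ by requiring $W(0)$ to be positive definite.

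Put $W^\sharp(\zeta)=W(\bar\zeta)^*$. This function is outer whenever $W$ is. On the circle, the adjoint of an outer function and the inverse of that adjoint contain no positive powers of $\zeta$.

*Proof.* We first take the given pair to be positive definite. All identities are on the circle $\zeta=e^{i\theta}$.

*From $(A,B)$ to $(T,X)$.* Define

$$D(\zeta)=B\cos^2\frac\theta2+A\sin^2\frac\theta2=\frac{A+B}2+\frac{B-A}4\,(\zeta+\zeta^{-1}).\tag{12}$$

Its positive square root is real analytic, so we can write $D^{1/2}=W^*W$. Since $D(\bar\zeta)=D(\zeta)$, we also have

$$D^{1/2}=W^*W=W^\sharp (W^{\sharp})^*.\tag{13}$$

Set $Q=WW^\sharp$. Multiplying the two expressions in (13) gives

$$D=W^*\,Q\,(W^{\sharp})^*.\tag{14}$$

By its definition, $Q$ contains no negative powers of $\zeta$. By (14), it contains no powers above the first. Therefore

$$Q(\zeta)=\frac{1+\zeta}2X+\frac{1-\zeta}2T=e^{i\theta/2}\Big(X\cos\frac\theta2-iT\sin\frac\theta2\Big),\tag{15}$$

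where

$$X=W(1)W(1)^*>0,\qquad T=W(-1)W(-1)^*>0.\tag{16}$$

Using (13) again, we find

$$QQ^*=W\,W^\sharp (W^{\sharp})^*\,W^*=(WW^*)^2.\tag{17}$$

This matrix is similar to $(W^*W)^2=D$. Dividing by $\cos^2(\theta/2)$ and putting $k=\tan(\theta/2)$ gives (11). The points $\zeta=-1$ and $\zeta=1$ give the assertion about $T^2$ and $X^2$.

*From $(T,X)$ to $(A,B)$.* Define $Q$ by (15). Its Hermitian part is positive definite for $|\zeta|\le1$, so $Q$ is outer. Choose an outer $W$ with $WW^*=(QQ^*)^{1/2}$, and put $Y=W^{-1}Q$. Since $Q(\zeta)^*=Q(\bar\zeta)$,

$$Y^*Y=Q^*(QQ^*)^{-1/2}Q=(Q^*Q)^{1/2}=W(\bar\zeta)W(\bar\zeta)^*=(W^{\sharp})^*W^\sharp .$$

By uniqueness, $Y=UW^\sharp$ with a constant unitary $U$. At $\zeta=1$ we get $X=W(1)UW(1)^*$. Thus $U$ is also positive definite, so $U=I$ and $Q=WW^\sharp$.

The identity $QQ^*=(WW^*)^2$ now gives $W^\sharp (W^{\sharp})^*=W^*W$. Hence $D:=(W^*W)^2$ is invariant under $\zeta\to\bar\zeta$ and satisfies (14). By (14) it contains no powers of $\zeta$ above the first, and by the invariance none below $\zeta^{-1}$. So $D$ has the form (12), with $B=D(1)>0$ and $A=D(-1)>0$, and (11) follows as before. Both constructions use the same normalized $W$, so they are mutually inverse.

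*Real and semidefinite pairs.* If the given pair is real, then $\overline{W(\bar\zeta)}$ solves the same normalized factorization problem as $W$, and so equals $W$. Then $W(\pm1)$ are real, and the other pair is real.

For a semidefinite pair, add $\delta I$ to both matrices and let $\delta\to0$. The resulting pairs stay bounded by the assertion about eigenvalues. A convergent subsequence gives the result. ∎

Equations (10) and (11) show that every medium (2) has a Dirac Hamiltonian (8) with $2Nr_d=N2^{\lceil d/2\rceil}$ components and

$$\det\big(E-H(\mathbf k)\big)=F(E^2,|\mathbf k|^2)^{r_d}.\tag{18}$$

By the converse part of the theorem, every Hamiltonian (8) with nonnegative $T,X$ has the dispersion relation of a KGF system with nonnegative matrices $A,B$.

The Hamiltonian is self-adjoint. The positive density $\psi^\dagger\psi$ and the current $\psi^\dagger(T\otimes\boldsymbol\alpha)\psi$ therefore satisfy the continuity equation. For $d=3$ it commutes with the usual Dirac parity and total angular momentum, so all branches carry spin $1/2$. Each component of $\psi$ obeys $F(-\partial_t^2,-\Delta)\psi=0$, as does each displacement in (2).

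The same $T$ and $X$ also serve the discrete chain (1). Let $(\nabla\psi)_n=(\psi_{n+1}-\psi_n)/\ell$ and use the staggered discretization [12]:

$$\hat H_{\rm lat}=\begin{pmatrix}X&T\nabla^\dagger\\ T\nabla&-X\end{pmatrix}.\tag{19}$$

The calculation leading to (10) gives the characteristic polynomial $F(E^2,\kappa^2)$ with $\kappa=(2/\ell)\sin(k\ell/2)$. The dynamical matrix of (1) is $B+\kappa^2A$. So (19) has exactly the frequencies of the chain throughout the Brillouin zone, with no additional branches.

Putting $k=1$ in (11) determines which energies are possible at a fixed momentum when the speeds and gaps are prescribed.

**Corollary.** *Let $(t_a)$, $(x_a)$, $(\sigma_a)$ be nonnegative $N$-tuples. The following are equivalent:*

1. *There are positive semidefinite matrices $T,X$ with eigenvalues $(t_a),(x_a)$ such that $X+iT$ has singular values $(\sigma_a)$.*
2. *There are Hermitian matrices with eigenvalues $(t_a^2),(x_a^2)$ whose sum has eigenvalues $(\sigma_a^2)$.*

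By the theorems of Klyachko and Knutson–Tao (see [13]), the second condition is equivalent to the trace identity together with Horn's inequalities. For matrices, the corollary thus extends to a complete description the result of Bhatia and Zhan [14] that $(\sigma_a^2)$ is majorized by $(t_a^2+x_a^2)$, with $t_a,x_a$ in decreasing order.

## THE MINIMAL NUMBER OF COMPONENTS

By a *local Hamiltonian* we mean a square matrix $\mathcal H(\mathbf k)$ with polynomial entries such that $\mathcal H(0)$ is diagonalizable. The last condition holds if $\mathcal H$ is self-adjoint, and more generally if spatially uniform solutions remain bounded. It also holds for (4). We do not assume first order, self-adjointness or rotational covariance.

**Theorem 2.** *Suppose that the speeds in (2) are not all equal.*

*(a) A local Hamiltonian with $\det(E-\mathcal H(\mathbf k))=F(E^2,|\mathbf k|^2)^r$ exists if and only if $r_d$ divides $r$.*

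*(b) Suppose also that $F$ is irreducible over $\mathbb C$. Then a local Hamiltonian whose eigenvalues at every real $\mathbf k$ lie among $\pm\omega_a(|\mathbf k|)$ can have $n$ components if and only if $N2^{\lceil d/2\rceil}$ divides $n$.*

*(c) For $N=2$ the polynomial $F$ is always irreducible. For any $N$ and fixed $B$, it is irreducible for all $(s_1^2,\dots,s_N^2)$ outside a proper algebraic subset.*

The idea of the proof is that different speeds join the acoustic branch to an optical one at complex wave numbers. This forces the acoustic cone to have no net chirality. The conclusion resembles the Nielsen–Ninomiya theorem [15], although no lattice is involved. The last step uses the K-theory of real projective space, as in [8, 9], but applies it to the acoustic modes alone.

*Proof of (a).* Direct sums of (8) give all multiples of $r_d$. For necessity we may assume $d\ge2$.

*Step 1. The two acoustic half-cones lie on one irreducible curve.* By Rellich's theorem [16], the eigenvalues $z_a(\lambda)$ of $B+\lambda A$ can be chosen holomorphic near $\lambda=0$. We have

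$$z_1(\lambda)=v^2\lambda+O(\lambda^2),\qquad v^2=e^{\mathsf T}Ae>0,$$

and $z_a(0)>0$ for $a\ge2$. Put $P(E,\rho)=F(E^2,\rho^2)$. Near $\rho=0$,

$$P=\big(E-\epsilon(\rho)\big)\big(E+\epsilon(\rho)\big)\prod_{a=2}^N\big(E-\eta_a(\rho)\big)\big(E+\eta_a(\rho)\big).\tag{20}$$

Here $\epsilon(\rho)=v\rho+\dots$ is an *odd* holomorphic function, and the $\eta_a(\rho)=\sqrt{z_a(\rho^2)}$ are *even* holomorphic functions.

Let $f$ be the irreducible polynomial factor of $P$, monic in $E$, that vanishes on $E=\epsilon(\rho)$. Near $\rho=0$ it is a product of some of the factors in (20). Its total degree equals its degree in $E$, because this is true of $P$.

We claim that $f$ contains an optical factor. Otherwise $f$ is $E-\epsilon$ or $E^2-\epsilon^2$, and the degree condition gives $z_1(\lambda)=v^2\lambda$. For small real $\lambda$, the least eigenvalue of $B+\lambda A$ then equals $e^{\mathsf T}(B+\lambda A)e$. So $e$ is an eigenvector, and $Ae=v^2e$. All entries of $e$ are nonzero, so all speeds are equal, contrary to the hypothesis.

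An optical factor is even in $\rho$. The monic irreducible polynomials $f(E,\rho)$ and $f(E,-\rho)$ therefore share a branch, and so they coincide. It follows that $f$ also vanishes on $E=\epsilon(-\rho)=-\epsilon(\rho)$.

*Step 2. Their eigenbundles are isomorphic.* Let $\mathcal C$ be the set of points of the complex curve $f=0$ at which $\partial_EP\ne0$. It contains $(\pm\epsilon(\rho),\rho)$ for small $\rho\ne0$. It is thus an irreducible curve with finitely many points removed, and so is path-connected.

Take $(E,\rho)\in\mathcal C$ and a real unit vector $\mathbf n\in S^{d-1}$. The determinant identity in (a) is an identity of polynomials, so it holds at the complex wave vector $\rho\mathbf n$. Hence $E$ is an eigenvalue of $\mathcal H(\rho\mathbf n)$ of algebraic multiplicity exactly $r$. The corresponding Riesz projectors are continuous and define a vector bundle of rank $r$ on $\mathcal C\times S^{d-1}$.

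By homotopy invariance, the restrictions of this bundle to the spheres over $(\epsilon(\rho),\rho)$ and $(-\epsilon(\rho),\rho)$ are isomorphic.

*Step 3. The limit $\mathbf k\to0$.* The eigenvalue $0$ of $\mathcal H(0)$ has multiplicity $2r$. For small $\mathbf k$, let $\Pi(\mathbf k)$ be the Riesz projector onto the $2r$ eigenvalues near zero, and put

$$U(\mathbf k)=\Pi(\mathbf k)\Pi(0)+\big(I-\Pi(\mathbf k)\big)\big(I-\Pi(0)\big).$$

This matrix is analytic, equals $I$ at $\mathbf k=0$, and maps the range of $\Pi(0)$ onto that of $\Pi(\mathbf k)$. Let $h(\mathbf k)$ be the restriction of $U^{-1}\mathcal HU$ to the range of $\Pi(0)$, which we identify with $\mathbb C^{2r}$.

Since $\mathcal H(0)$ is diagonalizable, $h(0)=0$. Therefore

$$h(\mathbf k)=\gamma(\mathbf k)+O(|\mathbf k|^2),$$

with $\gamma$ linear. The matrix $h(\rho\mathbf n)/\rho$ extends continuously to $\rho=0$, where it equals $\gamma(\mathbf n)$. Its eigenvalues are $\pm\epsilon(\rho)/\rho$, each of multiplicity $r$, and they tend to $\pm v\neq0$.

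Let $V_\pm(\mathbf n)$ be the generalized eigenspaces of $\gamma(\mathbf n)$ for $\pm v$. By continuity in $\rho$, the bundles $V_\pm$ are isomorphic to the two bundles of Step 2. Together with the linearity of $\gamma$, this gives

$$V_+\cong V_-,\qquad V_+(\mathbf n)\oplus V_-(\mathbf n)=\mathbb C^{2r},\qquad V_-(\mathbf n)=V_+(-\mathbf n).\tag{21}$$

*Step 4. Divisibility.* The first two relations in (21) give $2[V_+]=2r$ in the complex K-group $K(S^{d-1})$. This group has no torsion, so $[V_+]=r$.

Let $\pi:S^{d-1}\to\mathbb{RP}^{d-1}$ be the double covering. The direct image $\pi_*V$ has fibre $V(\mathbf n)\oplus V(-\mathbf n)$, and $\pi_*$ is additive on K-groups. By the last two relations in (21), $\pi_*V_+$ is trivial of rank $2r$. The direct image of the trivial line bundle is $1\oplus\xi$, where $\xi$ is the complexified tautological line bundle. Thus $2r=r(1+\xi)$, that is,

$$r(\xi-1)=0\quad\text{in }K(\mathbb{RP}^{d-1}).\tag{22}$$

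By Adams [17, Theorem 7.3], the element $\xi-1$ has order $2^{\lfloor(d-1)/2\rfloor}=r_d$. Hence $r_d$ divides $r$.

*Proof of (b).* By Step 1, the irreducible polynomial $f(-E,\rho)$ vanishes on $E=\epsilon(\rho)$, so it equals $\pm f(E,\rho)$. The minus sign would make $E$ divide $f$, which is impossible. So $f$ is even in both variables, and $f=g(E^2,\rho^2)$ for a factor $g$ of $F$.

If $F$ is irreducible, then $f=P$. The polynomial $F(E^2,|\mathbf k|^2)$ is then irreducible in $(E,\mathbf k)$, since it is monic in $E$ and restricts to $P$ on a coordinate axis.

Let $\chi(E,\mathbf k)$ be the characteristic polynomial of an $n$-component Hamiltonian as in (b). For every real $\mathbf k$ it divides $F(E^2,|\mathbf k|^2)^n$ as a polynomial in $E$. The remainder of this division is polynomial in $\mathbf k$, so it vanishes identically. By irreducibility, $\chi=F(E^2,|\mathbf k|^2)^r$ with $n=2Nr$. Part (a) now gives the assertion.

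*Proof of (c).* The polynomial $f$ is even in $E$ and contains both an acoustic and an optical factor. For $N=2$ this forces $f=P$, so $F$ is irreducible.

For general $N$, consider $G(x)=\det(\operatorname{diag}(x_1,\dots,x_N)-B)$. It has degree one in each variable, so a factorization would split the variables into two groups. Take $x_a$ and $x_b$ from different groups. The coefficient of the product of all the other variables is

$$(x_a-B_{aa})(x_b-B_{bb})-B_{ab}^2,$$

and it must factor as well. This forces $B_{ab}=0$ for all such pairs, contradicting connectedness. So $G$ is irreducible.

Regard $y_a=s_a^2$ as indeterminates. The substitution $x_a=z-\lambda y_a$ turns $G$ into $F$. It is invertible once $\lambda$ is inverted, and $\lambda$ does not divide $F$. Hence $F$ is irreducible in $\mathbb C[z,\lambda,y]$ and, by Gauss's lemma, over $\mathbb C(y)$.

Its factors over the algebraic closure of $\mathbb C(y)$ are conjugate. Since $F(0,0)=0$, they all vanish at $(z,\lambda)=(0,0)$. Since $\partial_zF(0,0)\neq0$, there is only one factor. By the Bertini–Noether theorem [18], an absolutely irreducible polynomial over $\mathbb C(y)$ remains irreducible for all values of $y$ outside a proper algebraic subset. ∎

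Both conditions in the definition of a local Hamiltonian are needed. With $D=B+|\mathbf k|^2A$, the matrices

$$\begin{pmatrix}0&\sqrt D\\ \sqrt D&0\end{pmatrix},\qquad\begin{pmatrix}0&I\\ D&0\end{pmatrix}$$

have $r=1$ in every dimension. The first is not polynomial, and the second has a Jordan block at $\mathbf k=0$.

The condition on the speeds is needed too. When $\tau=0$ and $d=3$, the massless equation in (7) splits into two Weyl equations. Discarding one leaves a self-adjoint six-component equation that still has both branches with both signs of the energy. For every $s_m\ne s_M$, however close the speeds are, Theorem 2 shows that eight components are necessary.

## CONCLUSIONS

The generalized Dirac equation of [1] applies to two masses with a common speed. We have obtained a self-adjoint Dirac equation for any number of masses, any speeds and any dimension, together with an exact version for the discrete chain. For two masses it is the explicit system (7). For more masses its coefficients come from the factorization (13)–(16), followed by a limit.

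For unequal speeds we have found all the multiplicities with which a local Hamiltonian can reproduce the full dispersion relation, and our equation attains the least of them. For generic speeds, and for all unequal speeds when $N=2$, we have also found all possible numbers of components. The minimum is $2N$ in one and two dimensions and $4N$ in three.

The correspondence with the medium is an equality of dispersion relations, and Lorentz invariance is not asserted for different speeds. One case remains open: the minimal size when $N\ge3$, the polynomial $F$ is reducible, and its factors are allowed different multiplicities.
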